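\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs, geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}

\numberwithin{equation}{section}

\begin{document}

\title[Products of matrices of bounded trace]{An elementary count of the
products of
$\left[\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix} 1 & 0 \\ 1 & 1 \end{smallmatrix}\right]$
with bounded trace}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Psi(N)$ count the matrices with trace in $[3,N]$ in the monoid
generated by
$\left[\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right]$ and
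$\left[\begin{smallmatrix} 1 & 0 \\ 1 & 1 \end{smallmatrix}\right]$.
We give a short, self-contained proof of Boca's formula
$\Psi(N)=c_1N^2\log N+c_2N^2+O_\eps(N^{7/4+\eps})$. It does not use
Weil's bound, continued fractions or contour integration. If Weil's
bound is allowed, the same argument gives the error term
$O(N^{3/2}\log^3N)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\MM$ be the multiplicative monoid with generators
\begin{equation*}
A=\left[\begin{matrix} 1 & 0 \\ 1 & 1 \end{matrix}\right]
\qquad\text{and}\qquad
B=\left[\begin{matrix} 1 & 1 \\ 0 & 1 \end{matrix}\right],
\end{equation*}
and put
\begin{equation*}
\Psi(N)=\#\{C\in\MM \,:\, 3\leq\Tr(C)\leq N\}.
\end{equation*}
This function counts the states of bounded energy in the Farey fraction
spin chain of Kleban and \"Ozl\"uk \cite{KO}. Its leading term was found
by Kallies, \"Ozl\"uk, Peter and Snyder \cite{KOPS}, with an error
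$O(N^2\log\log N)$. Boca \cite{Bo} obtained the second term and a power
saving from Weil's bound on Kloosterman sums. Ustinov \cite{Us1} then
reduced the error to $O(N^{3/2}\log^4N)$ by a more efficient use of
Fourier analysis in Boca's lattice point problem. An account of these
results is given in \cite{Te}.

The purpose of this note is to give a simpler proof of Boca's theorem.

\begin{thm}\label{T1.1}
For every $\eps>0$ and every integer $N\geq3$,
\begin{equation*}
\Psi(N)=c_1N^2\log N+c_2N^2+O_\eps(N^{\frac74+\eps}),
\end{equation*}
where, with $\gamma$ denoting Euler's constant,
\begin{equation*}
c_1=\frac1{\zeta(2)},\qquad
c_2=\frac1{\zeta(2)}\bigg(\gamma-\frac32-\frac{\zeta'(2)}{\zeta(2)}\bigg).
\end{equation*}
\end{thm}

Removing the last letter of a product turns $\Psi(N)$ into a count of
solutions of $xy\equiv1\pmod q$ in one triangle for each $q$. The finite
Fourier transform of this triangle is a difference of two geometric
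sums, and completing the sum costs only a factor $N^\eps$. So the
exponent $\frac74$ requires no more than Kloosterman's elementary bound
$q^{3/4+\eps}$, which we prove in a few lines for all moduli at once.
The main term follows by M\"obius inversion.

Besides Weil's theorem, this removes from the proof in \cite{Bo} the
continued fractions, the separate treatment of even and odd words, the
approximation of regions by rectangles, the distinction between small
and large moduli, and the contour integral. We take for granted only
the orthogonality of additive characters, the divisor bound
$\tau(q)\ll_\eps q^\eps$, the asymptotics of the harmonic sum, and the
basic identities for $\varphi$ and $\mu$.

The ingredients have earlier sources. Lemma \ref{L2.1} is a
reformulation of a divisor sum formula of Kleban and \"Ozl\"uk
\cite[Theorem 4]{KO}, and Technau \cite{Te} pointed out that Boca's even
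and odd words combine to give that formula. The reduction to the
distribution of modular inverses is Boca's idea. Treating a sloping
boundary directly by Fourier analysis is due to Ustinov
\cite{Us1,Us2}. The fourth moment method of Lemma \ref{L3.1} is
Kloosterman's \cite{Kl}; see \cite{HB} for an exposition. Our
contribution is to combine them into a proof that needs no deep input.

The proof of Theorem \ref{T1.1} occupies Sections 2--4. The last section
uses the same lemmas to recover \cite[Proposition 1.2]{Bo}, on which
Boca's count of reduced quadratic irrationals is based. Let
$\Psi_{\ev}(N)$ be the number of elements of $\MM$ with trace at most
$N$ that begin with $B$ and end with $A$.

\begin{prop}\label{P1.2}
$\quad\displaystyle
\Psi_{\ev}(N)=\frac{N^2\log2}{2\zeta(2)}+O_\eps(N^{\frac74+\eps})
\qquad(N\to\infty).$
\end{prop}

\section{Products of $A$'s and $B$'s and modular inverses}

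Let $C=\left[\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right]
\neq I$ be a matrix in $SL_2(\Z)$ with nonnegative entries. Then
$a,d\geq1$, and
\begin{equation}\label{2.1}
\text{exactly one of the inequalities $a>b$ and $d>c$ holds.}
\end{equation}
Indeed, if both failed we would have $ad\leq bc$. If both held we would
have $1=ad-bc\geq b+c+1$, and so $C=I$. According as $a>b$ or $d>c$, the
matrix
\begin{equation*}
CA^{-1}=\left[\begin{matrix} a-b & b \\ c-d & d \end{matrix}\right]
\qquad\text{or}\qquad
CB^{-1}=\left[\begin{matrix} a & b-a \\ c & d-c \end{matrix}\right]
\end{equation*}
has nonnegative entries, and their sum is smaller than for $C$. By
induction we get the familiar fact that $\MM$ consists of all matrices
in $SL_2(\Z)$ with nonnegative entries.

For integers $q\geq1$ and $M\geq0$ define
\begin{equation*}
T_q(M)=\#\{(x,y)\in\Z^2 \,:\, x,y\geq1,\ x+y\leq M,\
xy\equiv1\ (\operatorname{mod}q)\}.
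\end{equation*}

\begin{lem}\label{L2.1}
$\quad\displaystyle \Psi(N)=2\sum_{1\leq q<N}T_q(N-q).$
\end{lem}

\begin{proof}
The involution $(a,b,c,d)\mapsto(d,c,b,a)$ of $\MM$ preserves the trace
and exchanges the two cases in \eqref{2.1}. Hence exactly half of the
matrices counted by $\Psi(N)$ satisfy $a>b$. When $a>b$, the condition
$\Tr(C)\geq3$ is equivalent to $b\geq1$, so such a matrix has the form
\begin{equation}\label{2.2}
C=\left[\begin{matrix} x+q & q \\ c & y \end{matrix}\right],
\qquad q,x,y\geq1.
\end{equation}
Given $q,x,y\geq1$, the equation $\det C=1$ determines
$c=y+(xy-1)/q>0$, which is an integer precisely when
$xy\equiv1\pmod q$. The trace is at most $N$ precisely when
$x+y\leq N-q$.
\end{proof}

\section{Estimating $T_q(M)$}

Fix $q\geq1$ and write $e_q(t)=\exp(2\pi it/q)$. Let $U$ be the group of
invertible residues modulo $q$, let $\bar x$ be the inverse of $x\in U$,
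and let
\begin{equation*}
S(m,n)=\sum_{x\in U}e_q(mx+n\bar x)
\end{equation*}
be the Kloosterman sum. The substitutions $x\mapsto-x$,
$x\mapsto\bar x$ and $x\mapsto tx$ show that $S(m,n)$ is real and that
\begin{equation}\label{3.1}
S(m,n)=S(n,m)=S(mt,n\bar t\,)\qquad(t\in U).
\end{equation}

\begin{lem}\label{L3.1}
For all integers $m$ and $n$ we have
$S(m,n)^4\leq2(n,q)\,\tau(q)^3q^3$.
\end{lem}

\begin{proof}
By orthogonality, $\sum_{u,v\bmod q}S(u,v)^4=q^2V$, where $V$ is the
number of $(x_1,x_2,x_3,x_4)\in U^4$ with
\begin{equation*}
x_1+x_2+x_3+x_4\equiv\bar x_1+\bar x_2+\bar x_3+\bar x_4\equiv0\pmod q.
\end{equation*}
Every such quadruple satisfies
$(x_1+x_2+x_3)(\bar x_1+\bar x_2+\bar x_3)\equiv x_4\bar x_4\equiv1$,
and therefore
\begin{equation*}
(x_1+x_2)(x_2+x_3)(x_3+x_1)\equiv
x_1x_2x_3\big((x_1+x_2+x_3)(\bar x_1+\bar x_2+\bar x_3)-1\big)\equiv0.
\end{equation*}
Thus $q=q_1q_2q_3$ with $q_1\mid x_1+x_2$, $q_2\mid x_2+x_3$ and
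$q_3\mid x_3+x_1$. There are at most $\tau(q)^2$ such factorizations,
and each leaves $(q/q_1)(q/q_2)(q/q_3)=q^2$ choices for the three sums
modulo $q$. These sums determine $2x_1$, which leaves at most two
choices for $x_1$, and then $x_2,x_3,x_4$ are determined. Hence
$V\leq2\tau(q)^2q^2$.

As $t$ runs over $U$, the residue $n\bar t$ takes each value at most
$(n,q)$ times. So \eqref{3.1} gives
\begin{equation*}
\varphi(q)S(m,n)^4=\sum_{t\in U}S(mt,n\bar t\,)^4
\leq(n,q)\,q^2V\leq2(n,q)\,\tau(q)^2q^4.
\end{equation*}
It remains to note that $q=\sum_{d\mid q}\varphi(d)\leq\tau(q)\varphi(q)$.
\end{proof}

\begin{lem}\label{L3.2}
For $N\geq3$, $1\leq q\leq N$ and $0\leq M\leq N$ we have
\begin{equation*}
T_q(M)=\frac{\varphi(q)}{q^2}\cdot\frac{M^2}2
+O_\eps(N^{1+\eps}q^{-\frac14}).
\end{equation*}
\end{lem}

\begin{proof}
By orthogonality, $q^{-2}\sum_{m,n\bmod q}S(m,n)e_q(mx+ny)$ equals $1$
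if $xy\equiv1\pmod q$ and $0$ otherwise. Therefore
\begin{equation*}
T_q(M)=\frac1{q^2}\sum_{m,n\bmod q}S(m,n)F(m,n),\qquad
F(m,n)=\sum_{\substack{x,y\geq1 \\ x+y\leq M}}e_q(mx+ny).
\end{equation*}
The term $m\equiv n\equiv0$ contributes
$\frac{\varphi(q)}{q^2}\cdot\frac{M(M-1)}2$, which differs from the
stated main term by $O(N/q)$. Let $E$ be the contribution of the other
terms.

Put $G(m)=\sum_{1\leq x<M}e_q(mx)$. Summing over $y$ first gives
\begin{equation*}
\big(1-e_q(n)\big)F(m,n)=e_q(n)G(m)-e_q\big(n(M+1)\big)G(m-n).
\end{equation*}
For $0<|k|\leq q/2$ we have $|1-e_q(k)|\geq4|k|/q$, and hence
$|G(k)|\leq q/(2|k|)$. Since also $|G(0)|\leq N$, we get
$\sum_{m\bmod q}|G(m)|\ll N\log N$. It follows that
\begin{equation*}
\sum_{m\bmod q}|F(m,n)|\ll\frac q{|n|}\,N\log N
\qquad(0<|n|\leq q/2).
\end{equation*}
Both $S$ and $F$ are symmetric in $m$ and $n$, so at the cost of a
factor $2$ we need only consider the terms with $n\not\equiv0$. Thus
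\begin{equation}\label{3.2}
E\ll\frac{N\log N}q\sum_{0<|n|\leq q/2}\frac1{|n|}\max_m|S(m,n)|.
\end{equation}
Lemma \ref{L3.1} gives $S(m,n)\ll(n,q)\tau(q)q^{3/4}$, and
\begin{equation*}
\sum_{1\leq n\leq q}\frac{(n,q)}n
\leq\sum_{d\mid q}\ \sum_{1\leq k\leq q/d}\frac1k\ll\tau(q)\log N.
\end{equation*}
We conclude that
$E\ll\tau(q)^2q^{-1/4}N\log^2N\ll_\eps N^{1+\eps}q^{-1/4}$.
\end{proof}

\section{Estimating $\Psi(N)$}

\begin{lem}\label{L4.1}
For real $X\geq2$ we have
\begin{equation*}
P(X):=\sum_{q\leq X}\frac{\varphi(q)}{q^2}(X-q)^2
=c_1X^2\log X+c_2X^2+O(X\log X).
\end{equation*}
\end{lem}

\begin{proof}
For $Y\geq1$,
\begin{equation*}
\sum_{k\leq Y}\frac1k\Big(1-\frac kY\Big)^2
=\sum_{k\leq Y}\Big(\frac1k-\frac2Y+\frac k{Y^2}\Big)
=\log Y+\gamma-\frac32+O\Big(\frac1Y\Big).
\end{equation*}
We insert $\varphi(q)=\sum_{dk=q}\mu(d)k$ in $P(X)$ and apply this with
$Y=X/d$, obtaining
\begin{equation*}
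P(X)=X^2\sum_{d\leq X}\frac{\mu(d)}{d^2}
\Big(\log X-\log d+\gamma-\frac32\Big)+O(X\log X).
\end{equation*}
Extending the sum to all $d\geq1$ adds $O(X\log X)$. The lemma follows
because $\sum\mu(d)d^{-2}=1/\zeta(2)$ and
$\sum\mu(d)d^{-2}\log d=\zeta'(2)/\zeta(2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.1}]
Lemmas \ref{L2.1} and \ref{L3.2} give
\begin{equation*}
\Psi(N)=P(N)+O_\eps\bigg(N^{1+\eps}\sum_{q<N}q^{-\frac14}\bigg)
=P(N)+O_\eps(N^{\frac74+\eps}),
\end{equation*}
and Lemma \ref{L4.1} evaluates $P(N)$.
\end{proof}

\begin{remark}\label{R4.2}
One may replace Lemma \ref{L3.1} by the Weil--Estermann bound
$|S(m,n)|\leq\tau(q)(m,n,q)^{1/2}q^{1/2}$, valid for all integers $m,n$
and all $q\geq1$ \cite[Corollary 11.12]{IK}. Then \eqref{3.2} gives
\begin{equation*}
E\ll N\log^2N\cdot\frac{\tau(q)}{q^{1/2}}\sum_{d\mid q}\frac1{d^{1/2}}.
\end{equation*}
Since
\begin{equation*}
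\sum_{q<N}\frac{\tau(q)}{q^{1/2}}\sum_{d\mid q}\frac1{d^{1/2}}
\leq\sum_{d<N}\frac{\tau(d)}d\sum_{k<N/d}\frac{\tau(k)}{k^{1/2}}
\ll N^{\frac12}\log N,
\end{equation*}
and the remaining errors total $O(N\log N)$, Theorem \ref{T1.1} holds
with the error term $O(N^{3/2}\log^3N)$. This recovers Ustinov's
estimate with one logarithm to spare.
\end{remark}

\section{An application to products beginning with $B$ and ending with $A$}

By Section 2, a matrix $C\neq I$ in $\MM$ lies in $\MM A$ if and only if
$a>b$. Transposition exchanges $A$ and $B$ and reverses products, so
$C\in B\MM$ if and only if $a>c$. By \eqref{2.1} for the transpose, this
is equivalent to $d\leq b$. Hence $\Psi_{\ev}(N)$ counts the matrices
\eqref{2.2} in $\MM$ with trace at most $N$ and $y\leq q$. We subtract
those with $y>q$, replacing $y$ by $y-q$ in them, and find
\begin{equation*}
\Psi_{\ev}(N)=\sum_{q<N}T_q(N-q)-\sum_{q<N/2}T_q(N-2q).
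\end{equation*}
Lemmas \ref{L3.2} and \ref{L4.1} now yield
\begin{equation*}
\Psi_{\ev}(N)=\frac12P(N)-2P\Big(\frac N2\Big)+O_\eps(N^{\frac74+\eps})
=\frac{c_1\log2}2\,N^2+O_\eps(N^{\frac74+\eps}),
\end{equation*}
which is Proposition \ref{P1.2}.

\end{document}
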